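# A short proof of the Nagy–Reznikoff abelian core theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Reznikoff proved that a pseudo-diagonal of a C\*-algebra, or more generally of every algebra in a suitable increasing net, is an abelian core. We derive the full theorem from one elementary observation: if every pure state of the subalgebra has *some* state extension vanishing at $a$, then the conditional expectation vanishes at $a$. Each conclusion follows by writing down such an extension.

## 1. The theorem

C\*-algebras need not be unital or separable, and inclusions need not be nondegenerate. Write $P(B)$ for the pure states of $B$.

An inclusion $B\subseteq A$ has the *almost extension property* if the pure states of $B$ with exactly one state extension to $A$ are weak\*-dense in $P(B)$. A *conditional expectation* $E\colon A\to B$ is a positive contractive $B$-bimodule map that is the identity on $B$. It is *faithful* if $E(a^*a)=0$ implies $a=0$.

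**Theorem** (Nagy–Reznikoff [NR, Theorem 3.1]). *Let $A$ be a C\*-algebra and $(A_\sigma)$ an increasing net of C\*-subalgebras with dense union. Let $B\neq\{0\}$ be an abelian C\*-subalgebra of $\bigcap_\sigma A_\sigma$, and let $E\colon A\to B$ be a faithful conditional expectation. Suppose that every inclusion $B\subseteq A_\sigma$ has the almost extension property. Then:*

- **(e)** *$E$ is the only conditional expectation of $A$ onto $B$;*
- **(u)** *every $*$-representation of $A$ that is injective on $B$ is injective;*
- **(m)** *$B$ is maximal abelian in $A$.*

Together with the assumed faithfulness of $E$, these conclusions say that $B$ is an *abelian core* of $A$. A *pseudo-diagonal* is the special case in which every $A_\sigma$ equals $A$.

## 2. Previous proofs and what is new

The proof in [NR] obtains (e) directly from the density of the uniquely extendable states. For (u) and (m), it starts from Anderson's compression criterion for unique extension [An, Theorem 3.2] and upgrades it to a statement about nets in nonunital algebras. For (m), it then proves the estimate
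$$\|E(a^2)-E(a)^2\|\le 2\|a\|\sup\{\|ab-ba\|: b\in B,\ \|b\|\le 1\}$$
on each $A_\sigma$ and passes to the limit.

Later work gives shorter arguments for parts of the theorem.

- **Property (u).** Brown, Nagy and Reznikoff [BNR, Theorem 3.3] proved (u) whenever the GNS representations of the unique extensions are jointly faithful. Brown, Nagy, Reznikoff, Sims and Williams [BNRSW, Theorem 3.2] gave a short proof, valid for nonabelian $B$, by extending states from $B+\ker\pi$.
- **Property (m) for a single algebra.** A unique extension is multiplicative on the relative commutant of $B$ [BNR, Lemma 3.1]. This quickly gives (m) when $A_\sigma=A$. It does not cover the full theorem, where there may be no pure state with a unique extension to $A$ (see Section 5).
- **Property (m) in general.** Kwaśniewski and Meyer [KM1, Section 4, especially Proposition 4.8], using ideas of Zarikian [Z], deduce triviality of the relative commutant from uniqueness of a faithful expectation. They assume nondegeneracy, extend $E$ to multiplier algebras, and show that the relative commutant lies in its multiplicative domain.

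There is also a broader theory of unique pseudo-expectations and aperiodicity [PZ, KM2], based on injective envelopes and excision.

The shortest previous route to the full theorem that I know combines three of these arguments. It takes (e) from [NR], applies [BNRSW] to each $A_\sigma$ and passes to the limit, and applies [KM1] after reducing to a nondegenerate inclusion.

The contribution here is the proof, not the statement. To my knowledge, two things are new.

1. One vanishing lemma yields all three conclusions. It contains the only use of the almost extension property and the only limit argument.
2. Maximality is proved by annihilating the positive part of an element with a state obtained by compressing by its negative part. There is no need to show that $E$ is multiplicative, exactly or approximately, on the relative commutant.

The states used below for (e) and (u) are essentially those of [NR] and [BNRSW]. Weighting $E$ by an element of the relative commutant is an idea from [Z] and [KM1]. Here it is applied to one state at a time, so the weight need not be invertible and the normalisation is a scalar.

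## 3. The proof

Besides the continuous functional calculus, we use three textbook facts.

- A state on a C\*-subalgebra extends to a state on the whole algebra.
- The norm of a positive functional is its supremum over positive contractions.
- Pure states separate points, and on an abelian algebra they are multiplicative.

An *extension* of $\varphi\in P(B)$ means a positive functional of norm at most one that agrees with $\varphi$ on $B$. It is automatically a state. For example, $\varphi\circ E$ is an extension.

**Lemma.** *Let $a\in A$. If every $\varphi\in P(B)$ has an extension to $A$ that vanishes at $a$, then $E(a)=0$.*

*Proof.* Fix $\sigma$ and $c\in A_\sigma$. Suppose that $\varphi\in P(B)$ extends uniquely to $A_\sigma$, and choose an extension $\psi$ to $A$ with $\psi(a)=0$. Then $\psi$ and $\varphi\circ E$ agree on $A_\sigma$, so
$$|\varphi(E(c))|=|\psi(c-a)|\le\|c-a\|.$$
By weak\*-density, $|\varphi(E(c))|\le\|c-a\|$ holds for every $\varphi\in P(B)$. Letting $c\to a$ through $\bigcup_\sigma A_\sigma$ gives $\varphi(E(a))=0$ for every $\varphi\in P(B)$. ∎

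*Proof of the Theorem.*

**(e)** Let $F\colon A\to B$ be a conditional expectation and let $a\in A$. For each $\varphi\in P(B)$, the extension $\varphi\circ F$ vanishes at $a-F(a)$. By the Lemma,
$$0=E(a-F(a))=E(a)-F(a).$$

**(u)** Let $\pi\colon A\to\mathcal B(H)$ be injective on $B$, and suppose $\pi(a)=0$. For each $\varphi\in P(B)$, extend the state $\pi(b)\mapsto\varphi(b)$ of $\pi(B)$ to a state $\rho$ of $\mathcal B(H)$. Then $\rho\circ\pi$ is an extension of $\varphi$ that vanishes at $a^*a$. By the Lemma, $E(a^*a)=0$, so $a=0$.

**(m)** It suffices to show that every self-adjoint $y\in A$ commuting with $B$ equals $E(y)$. Let $h$ and $k$ be the square roots of the positive and negative parts of $y-E(y)$. They commute with $B$, and
$$y-E(y)=h^2-k^2,\qquad hk=0,\qquad E(h^2)=E(k^2).$$
Given $\varphi\in P(B)$, put $t=\varphi(E(h^2))=\varphi(E(k^2))$. If $t=0$, the extension $\varphi\circ E$ vanishes at $h^2$. If $t>0$, define
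$$\psi(a)=t^{-1}\varphi(E(kak)),\qquad a\in A.$$
This functional is positive and vanishes at $h^2$. Its norm is at most one, because $kak\le k^2$ for positive contractions $a$. It extends $\varphi$, because
$$\psi(b)=t^{-1}\varphi\big(bE(k^2)\big)=\varphi(b)\qquad(b\in B).$$
The Lemma now gives $E(h^2)=0$, and hence $E(k^2)=0$. By faithfulness $h=k=0$, so $y=E(y)$. ∎

## 4. Comparison

The table lists what each route needs beyond the hypotheses.

| | Original proof [NR] | Combination of later results | This proof |
|---|---|---|---|
| (u) | Anderson's theorem, compression nets | States on $B+\ker\pi$, joint faithfulness of GNS representations | The state $\rho\circ\pi$ |
| (m) | Compression nets, commutator estimate | Multiplier algebras, perturbed expectations, multiplicative domain | The state $t^{-1}\varphi(E(k\,\cdot\,k))$ |
| Passage from $A_\sigma$ to $A$ | Three times | Twice | Once, in the Lemma |
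| Absence of a unit | Unitisation | Reduction to the nondegenerate case | No extra step |

## 5. Two complements

Neither is needed for the Theorem.

### The same proof gives more

**Proposition.** *In the Theorem, allow $B$ to be nonabelian, and allow $(A_\sigma)$ to be any family of C\*-subalgebras containing $B$ with dense union. Keep the other hypotheses. Then for every C\*-algebra $C$ with $B\subseteq C\subseteq A$:*

1. *$E|_C$ is the only conditional expectation of $C$ onto $B$;*
2. *every $*$-representation of $C$ that is injective on $B$ is injective;*
3. *$B'\cap C$ is the centre of $B$.*

*Proof.* The proof of the Lemma uses neither commutativity nor directedness. Its statement also holds with $C$ in place of $A$, since states of $C$ extend to $A$. The arguments for (e) and (u) therefore apply to $C$ unchanged.

The argument for (m) used commutativity twice: to see that $E(y)$ commutes with $B$, and to factor $\varphi(bE(k^2))$. Both steps remain valid. If $w\in B'\cap C$ and $b\in B$, then
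$$bE(w)=E(bw)=E(wb)=E(w)b,$$
so $E(w)$ is central in $B$. A central element $z$ acts as a scalar in the irreducible GNS representation of a pure state $\varphi$, so $\varphi(bz)=\varphi(b)\varphi(z)$. Applying these facts with $w=y$ and then $w=k^2$, the argument for (m) gives $B'\cap C\subseteq B$, which is assertion 3. ∎

### The net cannot simply be discarded

Nagy and Reznikoff point out that the almost extension property might not pass to the limit. The following example shows that the hypotheses can hold although no pure state of $B$ extends uniquely to $A$.

Let $G$ be the isometry group of the circle $\mathbb T$, with the discrete topology. Put $B=C(\mathbb T)$ and $A=B\rtimes_r G$, with canonical unitaries $u_g$ and canonical faithful expectation $E$. For countable subgroups $K\le G$, the algebras $A_K=C^*(B,\,u_g:g\in K)$ form an increasing net with dense union.

A nonidentity isometry fixes at most two points, so the points $z$ with trivial $K$-stabiliser are dense. For such a $z$ and $g\in K\setminus\{1\}$, choose $f\in B$ with $0\le f\le1$, $f(z)=1$ and $fu_gf=0$. By the Cauchy–Schwarz inequality, every extension $\psi$ of $\mathrm{ev}_z$ satisfies
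$$\psi(bu_g)=\psi(fbu_gf)=0\qquad(b\in B).$$
Thus $\mathrm{ev}_z$ extends uniquely to $A_K$, and the hypotheses of the Theorem hold.

On the other hand, every $z\in\mathbb T$ is fixed by a reflection $s$. Put $p=(1+u_s)/2$. The states $a\mapsto E(a)(z)$ and $a\mapsto 2E(pap)(z)$ both extend $\mathrm{ev}_z$, and they take the values $0$ and $1$ at $u_s$.

The Lemma is unaffected by this, because its inequality is extended to all of $P(B)$ before $\sigma$ is allowed to vary.

## References

- **[An]** J. Anderson, *Extensions, restrictions, and representations of states on C\*-algebras*, Trans. Amer. Math. Soc. 249 (1979).
- **[BNR]** J. H. Brown, G. Nagy and S. Reznikoff, *A generalized Cuntz–Krieger uniqueness theorem for higher-rank graphs*, J. Funct. Anal. 266 (2014); arXiv:1307.0793.
- **[BNRSW]** J. H. Brown, G. Nagy, S. Reznikoff, A. Sims and D. P. Williams, *Cartan subalgebras in C\*-algebras of Hausdorff étale groupoids*, Integral Equations Operator Theory 85 (2016); arXiv:1503.03521.
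- **[KM1]** B. K. Kwaśniewski and R. Meyer, *Noncommutative Cartan C\*-subalgebras*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1908.07217.
- **[KM2]** B. K. Kwaśniewski and R. Meyer, *Aperiodicity: the almost extension property and uniqueness of pseudo-expectations*, Int. Math. Res. Not. (2022); arXiv:2007.05409.
- **[NR]** G. Nagy and S. Reznikoff, *Pseudo-diagonals and uniqueness theorems*, Proc. Amer. Math. Soc. 142 (2014); arXiv:1308.6557.
- **[PZ]** D. R. Pitts and V. Zarikian, *Unique pseudo-expectations for C\*-inclusions*, Illinois J. Math. 59 (2015); arXiv:1508.05048.
- **[Z]** V. Zarikian, *Unique expectations for discrete crossed products*, Ann. Funct. Anal. 10 (2019).
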